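# Resistivity and magnetoresistance of ferromagnetic thin films at arbitrary Hund coupling

Claude

*Autonomous unpublished manuscript*

**Abstract**

The dc resistivity of a ferromagnetic monolayer is studied in the s-d model with classical core spins, exchange $A$, easy-axis anisotropy $D$ and carrier level width $\gamma$. No expansion in the Hund coupling $J$ and no approximate correlation function is used. The quantum conductance is proved to equal that of an explicit resistor network, up to factors independent of $J$ and of the spin configuration. For $A+B\ll D\le (A+B)J^2/\gamma^2$, the resistivity in a field $B$ has a peak at $T\asymp A+B$, of relative height $\asymp D/(A+B)$. The magnetoresistance ratio is of order $1+\min(D/T,J^2/\gamma^2)$ in the paramagnet above a percolation field, and this order is never exceeded. It stays bounded for isotropic spins, and in the bulk at high temperature. Spin scattering can therefore give an arbitrarily large magnetoresistance, and the roles of anisotropy and low dimension are identified.

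## I. INTRODUCTION

Doped manganese oxides such as La$_{1-x}$Ca$_x$MnO$_3$ have a resistivity peak near the Curie temperature. A field of a few tesla moves the peak upward in temperature and lowers it, in thin films by as much as three orders of magnitude [1]. The carriers are strongly coupled to the Mn core spins. It is natural to ask how much of this colossal magnetoresistance (CMR) the spins can produce by themselves.

Zou, Gong, Zheng and Pan [2] addressed this question on the square lattice, using the golden rule and approximate spin correlation functions. They obtained a peak that shifts and decreases in a field, and attributed CMR to spin-correlation scattering enhanced by low dimensionality. Their method goes back to de Gennes and Friedel and to Fisher and Langer [3]. It has since been developed for low carrier density [4] and for diffusing carriers [5].

These theories expand in the scattering by spin fluctuations, whereas the Hund coupling of the manganites is large. At strong coupling, a memory-function calculation [6] and simulations [7] found that isotropic spins give too small an effect. Bastiaansen and Knops [8] proposed instead that CMR is a percolation phenomenon. They postulated resistors between parallel Ising spins and simulated the resulting network.

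To our knowledge, none of these approaches controls the resistivity of the quantum model at arbitrary coupling. Here we determine it up to constant factors. The controlling quantity is

$$\mathcal R=1+\min\Big(\frac DT,\ \frac{J^2}{\gamma^2}\Big).\tag{1}$$

Section II defines the model and reduces it to a network. Section III derives the dependence on temperature, field and dimension, and Sec. IV concludes.

## II. MODEL AND FORMALISM

We put $k_B=1$ and $\beta=1/T$, and measure $B\ge0$ in energy units. The core spins are classical unit vectors on the square lattice, with

$$H_s=-A\sum_{\langle ij\rangle}\mathbf S_i\cdot\mathbf S_j-D\sum_i(S_i^z)^2-B\sum_iS_i^z,\qquad A>0,\ D\ge0.\tag{2}$$

Thermal averages $\langle\cdot\rangle$ and probabilities are taken on even tori, whose size is sent to infinity first, along any convergent subsequence.

The carriers move in the sample $\{0,\dots,L\}^2$ and see a static spin configuration:

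$$H=H_1+2JQ,\qquad Q=\bigoplus_iQ_i,\qquad Q_i=\tfrac12(1-\mathbf S_i\cdot\boldsymbol\sigma),\qquad J\ge0.\tag{3}$$

Here $H_1$ contains spin-independent nearest-neighbor hopping of modulus $t$, with arbitrary Peierls phases. It may also contain on-site terms, such as the Zeeman energy of the carriers.

Up to an energy shift, $D=0$ is the classical-spin form of the model of Ref. [2]. As there, the action of the carriers on the spins is represented by $A$. We fix an energy $W$ with

$$\|H_1-E_F\|\le W,\qquad T\le W.$$

Thus the Fermi level stays near the lower Hund band however large $J$ is.

Inelastic scattering is described by Büttiker probes [9]. Each site is coupled to its own wide-band reservoir, with spin-independent self-energy $-i\gamma$. The scattering matrix is the unitary operator

$$U(E)=1-2i\gamma G,\qquad G=(E+i\gamma-H)^{-1}.$$

In linear response, the current supplied by reservoir $i$ is

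$$I_i=\frac{e^2}{h}\ \overline{\Big[2V_i-\sum_j{\rm tr}\big(U_{ij}U_{ij}^\dagger\big)V_j\Big]}.\tag{4}$$

Here ${\rm tr}$ is the spin trace. The bar denotes an energy average with weight $-f'(E)$, where $f$ is the Fermi function.

We set $V=0$ on the left column, $V=1$ on the right column, and $I_i=0$ elsewhere. The total current is the conductance $\mathcal G$. The dimensionless resistivity is

$$\rho=\limsup_{L\to\infty}\frac{\mathcal G_0}{\langle\mathcal G\rangle},\qquad \mathcal G_0=\frac{4t^2e^2}{\gamma^2h}.\tag{5}$$

All the bounds below also hold for the lower limit.

Let $\theta_{ij}$ be the angle between neighboring spins, and define

$$q_{ij}=\cos^2\frac{\theta_{ij}}2,\qquad \varepsilon=\frac{\gamma^2}{\gamma^2+4J^2},\qquad g_{ij}=(1-\varepsilon)^2q_{ij}+2\varepsilon.\tag{6}$$

The resistor network with conductances $g_{ij}$ has total conductance

$$\Sigma=\min_uN(u),\qquad N(u)=\sum_{\langle ij\rangle}g_{ij}(u_i-u_j)^2,\tag{7}$$

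where $u=0$ on the left column and $u=1$ on the right.

**Theorem 1.** *Let $\lambda=1+(W+|E-E_F|)/\gamma$. For every $J$, every $L$ and every spin configuration, in any dimension,*

$$\overline{\lambda^{-4}}\ \Sigma\ \le\ \mathcal G/\mathcal G_0\ \le\ \pi^4\,\overline{\lambda^{8}}\ \Sigma.\tag{8}$$

*Proof.* Regard real functions $u,v$ of the site as multiplication operators, and put

$$\mathcal E(v,u)={\rm Tr}(vu)-{\rm Tr}(vUuU^\dagger).$$

By Eq. (4), $\sum_iv_iI_i=(e^2/h)\,\overline{\mathcal E(v,V)}$. We also write $W_E=W+|E-E_F|$.

*Step 1: the dissipation.* Unitarity and the identity $[G,u]=G[H,u]G$ give

$$\mathcal E(u,u)=\tfrac12{\rm Tr}\big([U,u]^\dagger[U,u]\big)=2\gamma^2\,{\rm Tr}(X^\dagger MXM),\tag{9}$$

where $X=[H,u]$ and $M=[(H-E)^2+\gamma^2]^{-1}$. Only the hopping contributes to $X$.

For any vector $\psi$, the norms $\|(H-E-i\gamma)\psi\|$ and $\|(2JQ-i\gamma)\psi\|$ differ by at most $W_E\|\psi\|$. Each is at least $\gamma\|\psi\|$, so their ratio lies between $1/\lambda$ and $\lambda$. Squaring and inverting these operator inequalities gives

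$$\lambda^{-2}M_0\le M\le\lambda^2M_0,\qquad M_0=(\gamma^2+4J^2Q)^{-1}=\gamma^{-2}(1-Q+\varepsilon Q).$$

The trace in Eq. (9) is monotone in each factor $M$. Since ${\rm tr}\,Q_iQ_j=q_{ij}$,

$${\rm tr}\big[(1-Q_i+\varepsilon Q_i)(1-Q_j+\varepsilon Q_j)\big]=(1+\varepsilon^2)q_{ij}+2\varepsilon(1-q_{ij})=g_{ij}.$$

Each bond occurs twice in the trace, so

$$\lambda^{-4}\,\frac{4t^2}{\gamma^2}N(u)\le\mathcal E(u,u)\le\lambda^4\,\frac{4t^2}{\gamma^2}N(u).\tag{10}$$

*Step 2: nonreciprocity.* With flux or noncoplanar spins, $\mathcal E$ need not be symmetric, and the Dirichlet principle cannot be used. We prove instead a sector condition, the usual substitute for nonreversible networks [10].

In an eigenbasis of $H$, the operator $U$ has eigenvalues $e^{2i\alpha_a}$, with $\alpha_a={\rm arccot}[(E_a-E)/\gamma]\in(0,\pi)$. Put $\delta_{ab}=\alpha_a-\alpha_b$. Since $u$ and $v$ commute,

$$\sum_{ab}v_{ba}u_{ab}\delta_{ab}={\rm Tr}(\alpha[u,v])=0.$$

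We may therefore write

$$\mathcal E(v,u)=\sum_{ab}v_{ba}u_{ab}\big(1-e^{2i\delta_{ab}}+2i\delta_{ab}\big),\qquad \mathcal E(u,u)=2\sum_{ab}|u_{ab}|^2\sin^2\delta_{ab}.$$

The bracket has modulus at most $2\delta_{ab}^2$. Because $JQ\ge0$, we have $E_a-E\ge-W_E$, and so $|\delta_{ab}|\le\pi-{\rm arccot}(W_E/\gamma)$. The function $s/\sin s$ increases on $(0,\pi)$, so $|\delta_{ab}|\le\pi\lambda|\sin\delta_{ab}|$. The Schwarz inequality now gives

$$|\mathcal E(v,u)|\le\pi^2\lambda^2\,\mathcal E(v,v)^{1/2}\,\mathcal E(u,u)^{1/2}.\tag{11}$$

*Step 3: the conductance.* Since $g_{ij}>0$, Eq. (10) shows that the probe equations have a unique solution $V$. For every $u$ with the same boundary values, $h\mathcal G/e^2=\overline{\mathcal E(u,V)}$.

Taking $u=V$ and using Eq. (10) gives the lower bound in Eq. (8). Taking $u$ to be the minimizer in Eq. (7), Eq. (11) gives

$$h\mathcal G/e^2\le\Big[\overline{\pi^4\lambda^4\,\mathcal E(u,u)}\Big]^{1/2}\,(h\mathcal G/e^2)^{1/2}.$$

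Equation (10) then yields the upper bound. ∎

From now on, $X\lesssim Y$ means $X\le CY$ with $C$ depending only on $W/\gamma$, unless more is specified. We write $X\asymp Y$ when both $X\lesssim Y$ and $Y\lesssim X$. As $T\le W$, Theorem 1 allows us to replace $\rho$ by $1/\langle\Sigma\rangle$. We shall use

$$\max(q_{ij},2\varepsilon)\le g_{ij}\le q_{ij}+2\varepsilon,\qquad 2\varepsilon\le\Sigma\le4.\tag{12}$$

Equation (6) already suggests the physics. The factor $q_{ij}$ is the squared Anderson–Hasegawa amplitude [11]. When $D\gg T$, the spins form up and down domains. A bond across a domain wall conducts through thermal tilting, of order $T/D$, and through the upper Hund band, of order $\varepsilon$. The resistivity should be large when the current cannot avoid the walls. We now prove this.

## III. RESULTS AND DISCUSSIONS

### The spin configurations

Let $\nu(d\mathbf S)\propto e^{\beta D(S^z)^2}d\mathbf S$ be the single-spin probability distribution, and let $y=1-|S^z|$. Since $1-2y\le(S^z)^2\le1-y$, the density of $y$ under $\nu$ is at most $(1+2\beta D)e^{-\beta Dy}$.

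Given all the other spins, $\mathbf S_i$ has density proportional to $e^{\mathbf a\cdot\mathbf S_i}$ with respect to $\nu$. Here $|\mathbf a|\le b=\beta(6A+B)$, where the factor 6 also covers the cubic lattice. This density lies between $e^{-2b}$ and $e^{2b}$. Hence, conditionally on the other spins:

- The density of $\mathbf S_i$ relative to the uniform distribution on the sphere is at most $K=e^{2b}(1+2\beta D)$.
- For $D\ge T$ and $k=1,2$,

$$\langle y_i^k\rangle\le6e^{2b}(T/D)^k.\tag{13}$$

Define $s_i=+1$ if $S_i^z>1/\sqrt2$, and $s_i=-1$ otherwise. Then

$$|\mathbf S_i-s_i\hat z|^2\le14\,y_i.\tag{14}$$

Call a bond *good* if $q_{ij}\ge1/2$, and *bad* otherwise. A bond between two $+$ sites is good.

Suppose there are $k$ edge-disjoint left–right crossings by good bonds. Their lengths $\ell_m$ sum to at most $4L^2$, so

$$\Sigma\ge\sum_m\frac1{2\ell_m}\ge\frac{k^2}{8L^2}.\tag{15}$$

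Thus $\rho\lesssim1$ whenever a number of crossings proportional to $L$ is present with probability tending to one. This is the argument of Chayes and Chayes [12].

**Lemma 1.** *Let $\pi_B(s)=\big[1+e^{-2\beta(A\sum_{j\sim i}s_j+B)}\big]^{-1}$ be the conditional probability of $+$ in the Ising model. For $D\ge T$,*

$$\big|\Pr(s_i=+\mid s_j,\ j\ne i)-\pi_B(s)\big|\le C_b\,(T/D)^{1/2},\tag{16}$$

*where $C_b$ is bounded when $b$ is bounded.*

*Proof.* Under $\nu$, each value of $s_i$ has probability $\frac12+O(T/D)$. By Eq. (14), $|\mathbf S_i-s_i\hat z|$ has mean $O(\sqrt{T/D})$. Given the other spins, the probability of $s_i=+$ is therefore

$$(1+e^{-2a^z})^{-1}+O(\sqrt{T/D}),\qquad a^z=\beta\Big(A\sum_{j\sim i}S_j^z+B\Big).$$

Now condition on $s_j$ and on all spins except $\mathbf S_j$. The density of $\mathbf S_j$ with respect to $\nu$ is still bounded, so $|S_j^z-s_j|$ has mean $O(\sqrt{T/D})$. Averaging proves Eq. (16). ∎

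We combine this with Holley's theorem [13]. Let $X$ and $Y$ be two finite families of binary variables, with all configurations possible. Suppose

$$\Pr(X_i=+\mid\text{other }X=\xi)\le\Pr(Y_i=+\mid\text{other }Y=\eta)\quad\text{whenever }\xi\le\eta.$$

Then $Y$ *dominates* $X$: every increasing event is at least as likely for $Y$. We apply this on the torus and pass to the limit.

**Lemma 2.** *Let $d_i$ be the diameter of the nearest-neighbor cluster of equal $s$ that contains $i$. If $D\ge T$ and $\Pr(d_i>n)\le Ce^{-cn}$, then $\rho\gtrsim\mathcal R$, with a constant depending also on $b$, $C$ and $c$.*

*Proof.* Let $m_i$ be the smallest horizontal coordinate in the cluster of $i$. Let $u_i$ be $2m_i/L$, truncated to $[0,1]$. This function has the required boundary values unless a cluster meeting the right column has diameter above $L/2$. That event has vanishing probability, and on it we use $\Sigma\le4$.

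Only bonds with $s_i\ne s_j$ contribute to $N(u)$. On such a bond, Eq. (14) gives

$$q_{ij}=\tfrac14|\mathbf S_i+\mathbf S_j|^2\le7(y_i+y_j).$$

Consequently

$$\langle\Sigma\rangle\le\frac4{L^2}\sum_{\langle ij\rangle}\big\langle(7y_i+7y_j+2\varepsilon)(1+d_i+d_j)^2\big\rangle+o(1).$$

By the Schwarz inequality and Eq. (13), this is at most a constant times $T/D+\varepsilon\le3/\mathcal R$. ∎

### Temperature dependence

**Theorem 2.** *There are absolute constants $0<c_1<c_2$ such that, for all $A$, $B$, $D$ and $J$:*

*(a) $\rho\asymp1$ for $T\le c_1(A+B)$;*

*(b) $1\lesssim\rho\lesssim\mathcal R$ at every temperature;*

*(c) $\rho\asymp\mathcal R$ for $T\ge c_2(A+B)$.*

Equation (12) gives $1\lesssim\rho\lesssim1/\varepsilon$ in all cases.

*Proof of (a).* Call a plaquette bad if it contains a bad bond. The measure is reflection positive about lattice lines. By the chessboard estimate [14], any $n$ given plaquettes are all bad with probability at most $\zeta^n$, where $\zeta=(Z_{\rm bad}/Z)^{1/\mathcal N}$. Here $\mathcal N$ is the number of sites of the torus, and $Z_{\rm bad}$ is the partition function restricted to configurations in which every plaquette is bad.

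Use $\nu$ as the reference measure, and assign to each bond the nonnegative energy

$$A(1-\mathbf S_i\cdot\mathbf S_j)+\tfrac B4(2-S_i^z-S_j^z).$$

On a bad bond, $\mathbf S_i\cdot\mathbf S_j<0$ and $|\mathbf S_i+\mathbf S_j|<\sqrt2$, so this energy exceeds $(A+B)/7$. If every plaquette is bad, at least $\mathcal N/2$ bonds are bad. With $x=(A+B)/T\ge1$, we get $Z_{\rm bad}\le e^{-\mathcal Nx/14}$.

To bound $Z$ below, confine every spin to the cap $S^z\ge1-1/x$. This cap has $\nu$-weight at least $1/(2x)$, for every $D$. The energy per site is then at most $(8A+B)/x\le8T$. Hence

$$\zeta\le2e^8\,x\,e^{-x/14}.\tag{17}$$

If there are fewer than $L/2$ edge-disjoint good crossings, the max-flow min-cut theorem gives a self-avoiding top–bottom dual path that cuts fewer than $L/2$ good bonds. Its length is some $n\ge L$. It cuts at least $n/2$ bad bonds, and these belong to at least $n/8$ plaquettes. The probability of such a path is at most

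$$\sum_{n\ge L}L\,3^n2^n\zeta^{n/8}.$$

This tends to zero once $x$ exceeds an absolute constant $1/c_1$. Equation (15) finishes the proof.

*Proof of (b).* By (a) we may assume $b\le6/c_1$. It remains to show that $\rho\lesssim K$.

If one end of a bond $e$ is uniformly distributed on the sphere, then $q_e$ is uniform on $[0,1]$. For distinct bonds $e$ and $f$, some end of $e$ does not lie on $f$. Conditioning twice gives $\Pr(q_e<r,\ q_f<r)\le K^2r^2$. Therefore

$$\big\langle\min(q_e^{-1},q_f^{-1})\big\rangle\le\int_0^\infty\min(1,K^2/w^2)\,dw=2K.\tag{18}$$

Send a current $1/L$ along each of the lowest $L$ rows. At each horizontal bond $e$, route it either through $e$ or around the other three sides $f_1,f_2,f_3$ of the plaquette above, whichever has less resistance. This resistance is at most $\sum_k\min(q_e^{-1},q_{f_k}^{-1})$, so its mean is at most $6K$.

There are $L^2$ routes, and each bond lies on at most two of them. The mean dissipation of this unit flow is thus at most $12K$. Thomson's principle and Jensen's inequality give

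$$\langle\Sigma\rangle\ge\frac1{12K}.\tag{19}$$

*Proof of (c).* If $D/T$ is below any fixed constant, then $\mathcal R\asymp1$ and the claim follows from (b). We may therefore take $D/T$ large.

The threshold for independent site percolation on the square lattice exceeds $1/2$, and below threshold the cluster radius has an exponential tail [15]. Fix a density $p_*$ between $1/2$ and this threshold. For $c_2$ and $D/T$ large, Lemma 1 bounds the conditional probability of each sign by $p_*$. The sites of either sign are then dominated by subcritical independent percolation, and Lemma 2 applies. ∎

Theorem 2 determines the peak. Provided $c_2(A+B)\le W$,

$$\sup_{T\le W}\rho(T,B)\asymp1+\min\Big(\frac D{A+B},\ \frac{J^2}{\gamma^2}\Big).\tag{20}$$

The upper bound follows from (a) and (b), and the lower bound from (c) at $T=c_2(A+B)$.

Suppose further that $D/(A+B)$ is large but does not exceed $J^2/\gamma^2$. By (a) and (b), every temperature at which $\rho$ reaches half of its supremum satisfies

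$$T\asymp A+B.\tag{21}$$

Well below the peak, the resistivity is of the same order as in the fully polarized film. Well above it, the resistivity falls as $1+D/T$. A strong field raises the peak temperature in proportion to $B$ and lowers the peak height as $1/B$.

### Field dependence

Let $T_c=2A/\ln(1+\sqrt2)$ be the Curie temperature of the Ising limit $D=\infty$. For $T>T_c$, Higuchi [16] proved that the Ising model has a threshold field $B_p(T)\in(0,\infty)$ with two properties (see also Ref. [17], Theorem 2.4):

- In any field, of either sign, below $B_p$, the size of a $+$ cluster has an exponential tail.
- Above $B_p$, the same holds for $-$ clusters, even when diagonal neighbors count as connected. By planar duality, the sample then lacks a $+$ crossing with probability at most $Ce^{-cL}$.

**Theorem 3.** *With constants that depend also on $T/A$ and $B/A$, but not on $D$ or $J$,*

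$$\rho\asymp\begin{cases}\mathcal R,&T>T_c,\ B<B_p(T),\\[2pt] 1,&T>T_c,\ B>B_p(T),\\[2pt] 1,&T<T_c.\end{cases}\tag{22}$$

*Proof.* By Theorem 2(b), we may again take $D/T$ large.

*First case.* Choose $B'$ with $B<B'<B_p$. By Lemma 1, the conditional probability of $s_i=+$ lies between $\pi_{-B'}$ and $\pi_{B'}$. Holley's theorem and spin reversal show that the sites of either sign are dominated by the $+$ sites of the Ising model in the field $B'$. Lemma 2 applies.

*Second case.* Choose $B'$ with $B_p<B'<B$. By Lemma 1, there is $\delta>0$ such that, for all large $D/T$,

$$(1-\delta)\Pr(s_i=+\mid s_j,\ j\ne i)\ge\pi_{B'}(s).$$

Change each $+$ into $-$ independently with probability $\delta$. Since $\pi_{B'}$ is increasing in $s$, Holley's theorem shows that the thinned configuration dominates the Ising model in the field $B'$.

We now use the sprinkling argument of Ref. [18]. If $s$ has at most $k$ disjoint $+$ crossings, Menger's theorem gives at most $k$ sites whose removal destroys them all. The thinning removes these sites with probability at least $\delta^k$. Therefore

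$$\Pr(\text{at most }k\text{ disjoint crossings})\le\delta^{-k}Ce^{-cL}.\tag{23}$$

This tends to zero for $k=c'L$ with $c'$ small, and Eq. (15) gives $\rho\lesssim1$.

*Third case.* Given the moduli $|S_i^z|$ and the transverse components, the signs of $S_i^z$ form an Ising ferromagnet in nonnegative fields. Following Edwards and Sokal [19], open each bond between equal signs with probability

$$p_{ij}=1-e^{-2\beta A|S_i^zS_j^z|}.$$

Condition on the moduli and on the other bonds. The bond $ij$ is then open with probability $p_{ij}$ if its ends are already connected. Otherwise it is open with probability at least $p_{ij}/(2-p_{ij})$. Indeed, merging clusters with total reduced fields $h_1,h_2\ge0$ multiplies the weight by $\frac12(1+\tanh h_1\tanh h_2)\ge\frac12$.

Call a bond *retained* if it is open and both ends have $|S^z|>1/\sqrt2$. Retained bonds are good.

Condition now on which bonds other than $ij$ are retained. We claim that $y_i$ and $y_j$ still have mean $O(T/D)$. To see this, condition also on the sign of $S_i^z$ and on all other spins. Each unretained bond at $i$ multiplies the density of $\mathbf S_i$ by a factor in $[e^{-2\beta A},1]$. Each retained bond multiplies it by a nondecreasing function of $|S_i^z|$, which can only lower the $\nu$-mean of $y_i$. This proves the claim.

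Put $p=1-e^{-2\beta A}$. The conditional probability that $ij$ is retained is thus at least $p-O(T/D)$ if its ends are joined by other retained bonds. It is at least $p/(2-p)-O(T/D)$ otherwise. Without the error terms, these are the conditional probabilities of the random-cluster model with cluster weight 2.

For $T<T_c$ we can fix $p'$ with $2-\sqrt2<p'<p$. After a slight thinning, the retained bonds dominate the random-cluster model with parameter $p'$. Its dual is subcritical and has exponentially decaying connections [20]. It therefore lacks a crossing with probability at most $Ce^{-cL}$. Equation (23), with bonds in place of sites, completes the proof. ∎

The magnetoresistance follows at once:

$$\boxed{\ \frac{\rho(T,0)}{\rho(T,B)}\asymp1+\min\Big(\frac DT,\ \frac{J^2}{\gamma^2}\Big)\qquad\text{for }T>T_c,\ B>B_p(T).\ }\tag{24}$$

For $T<T_c$, and for $T>T_c$ with $B<B_p(T)$, the ratio is of order one. By Theorem 2(b), it never exceeds a constant times $\mathcal R$. In particular, for isotropic spins it is bounded by a function of $W/\gamma$ alone, at every $J$, $T$ and $B$.

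The field needed in Eq. (24) becomes arbitrarily small near $T_c$. Hansen and Klausen [21] proved that the Edwards–Sokal bonds of the Ising model percolate when

$$\tanh^2(B/T)>2(e^{2A/T}-1)^{-2}-1.$$

In a positive field an infinite cluster of these bonds carries $+$ spins. Hence $B_p(T)=O\big((T-T_c)^{1/2}\big)$.

### Dependence on dimension

On the cubic lattice, take a cube of side $L$ and replace $\mathcal G$ by $\mathcal G/L$ in Eq. (5).

**Theorem 4.** *On the cubic lattice there is an absolute constant $c_3$ such that $\rho\asymp1$ for $T\ge c_3(A+B)$, for all $D$ and $J$.*

*Proof.* Since $g_{ij}\le2$, we have $\Sigma\lesssim L$. For bounded $D/T$, applying Eq. (19) in each layer gives $\langle\Sigma\rangle\gtrsim L$.

For large $D/T$ we use two known facts. The site threshold of the cubic lattice is below $1/2$ [22]. At any density above threshold, the cube has at least $cL^2$ disjoint crossings with probability tending to one [12,23].

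Fix a density between the threshold and $1/2$. For $c_3$ and $D/T$ large, Lemma 1 shows that the $+$ sites dominate independent percolation at this density. The crossings have total length at most $12L^3$, so the argument of Eq. (15) gives $\langle\Sigma\rangle\gtrsim L$. ∎

Theorems 2(c) and 4 make the low-dimensional effect precise. With the same parameters, at high temperature, the monolayer has $\rho\asymp\mathcal R$ and the bulk has $\rho\asymp1$. A density of $1/2$ is below the percolation threshold in the plane and above it in three dimensions.

### Comparison with earlier work

Equations (20) and (21) establish, at strong coupling, the shift and suppression of the peak that Ref. [2] obtained perturbatively. They also give the size of both effects. However, an unbounded effect requires anisotropy, which the Hamiltonian of Ref. [2] lacks. Our bound at $D=0$ is a rigorous counterpart, in the probe model, of the conclusion of Refs. [6,7].

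The large resistivity comes from redistribution of the current. A uniform field, inserted as a trial function in Eq. (7), gives only the mean of $g_{ij}$. This is at least $\frac12(1+\langle\mathbf S_i\cdot\mathbf S_j\rangle)\ge\frac12$. The factor $\mathcal R$ is instead set by the connectivity of the domains.

The percolation picture is due to Bastiaansen and Knops [8], who treated the resistance of the walls as a free parameter. Here the network is derived from the Hamiltonian. The treatment covers vector spins, fixes the wall conductance, and yields two-sided bounds on the resistivity.

The results have the following limits:

- The spins are classical and static, and inelastic scattering is modelled by probes. The Hall resistivity is not treated.
- Planar nearest-neighbor hopping is essential. Diagonal bonds reconnect the paramagnet [8].
- The constants are not optimized and grow with $W/\gamma$. They establish scaling laws and do not give numerical limits for a particular compound.
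- On the lines $T=T_c$ and $B=B_p(T)$ we have only the bounds of Theorem 2. Intermediate thicknesses, and the bulk near its Curie point, remain open.

## IV. CONCLUSION

Three consequences follow for the design of magnetoresistive films. (a) At fixed $W/\gamma$, increasing the Hund coupling alone cannot produce CMR. The easy-axis anisotropy must also be large compared with the temperature. (b) In a strongly anisotropic monolayer the large effect sets in at the Curie point, and the field needed to switch it vanishes there. (c) In the high-temperature paramagnet the effect is specific to low dimension and is absent in the bulk.

In summary, the conductance of the s-d model with probes has been reduced to that of a resistor network, uniformly in the coupling. The resulting law, Eq. (24), interpolates between isotropic and Ising spins and between weak and strong coupling. Within this model it gives the largest order of magnetoresistance that spin scattering can produce, and it identifies where that order is attained.
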